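\documentclass{amsart}
\usepackage[paper=a4paper, margin=2.8cm]{geometry}
\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremM}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionZ}{Zone Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cubical Lower Bounds and Monotone Path Polytopes]{Cubical Lower Bounds, Monotone Path Polytopes, and $\gamma$-Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
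We prove the cubical generalized lower bound conjecture for every cubical sphere in which no zone contains two edges with a common vertex. This includes all cubical spheres that are subcomplexes of a cube. The proof uses a square-zero operator which couples the face rings of the vertex links.

We then express the toric $\gamma$-vector of the dual of a cubical polytope as an explicit positive combination of cubical $g$-numbers. It follows that for a polytope in general position, of any dimension, the toric $h$-polynomial of the dual monotone path polytope is $\gamma$-positive. For lattice polytopes this is the intersection cohomology Poincar\'e polynomial of the normalized Chow quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex polytope of dimension $d+1$ and let $\ell$ be a linear functional which is nonconstant on its edges. The Minkowski integral of the slices of $P$ by level sets of $\ell$ is the $d$-dimensional \emph{monotone path polytope} $\CH(P)$ of Billera and Sturmfels \cite{BS}. Micha\l ek, Monin and Wang \cite{MMW} study $\CH(P)$ when the Bia{\l}ynicki-Birula partition of $P$ is a stratification. If moreover $\CH(P)$ is simple, they identify the $h$-polynomial of its dual with a Chow polynomial of the vertex poset. For polytopes built from products of simplices by products and lower pyramids, they deduce that this polynomial is \emph{$\gamma$-positive} \cite[Corollary 4.18]{MMW}. This means that
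\[
h(x)=\sum_{0\le i\le d/2}\gamma_i\,x^i(1+x)^{d-2i}\qquad\text{with all }\gamma_i\geq 0 .
\]

These hypotheses are restrictive. A typical polytope is not stratified, its monotone path polytope is not simple, and the polynomial obtained by counting faces is not palindromic (compare \cite[Remark 4.15]{MMW}). Palindromicity is restored by passing to Stanley's toric $h$-polynomial, which agrees with the usual one in the simple case. We show that $\gamma$-positivity holds in this typical situation. General position, defined in Section~\ref{sec:mpp}, is an open and dense condition on the vertices.

\begin{theoremM}[Theorem~\ref{thm:mpp}]
If $(P,\ell)$ is in general position, then the toric $h$-polynomial of the dual polytope $\CH(P)^*$ is $\gamma$-positive.
\end{theoremM}

In general position $\CH(P)$ is \emph{cubical}: its proper faces are combinatorial cubes. The theorem turns out to be governed by a classical problem about such polytopes. Adin \cite{Adin} attached to a cubical $(d-1)$-sphere a cubical $h$-vector, with successive differences $g^c_j$. The \emph{cubical generalized lower bound conjecture} \cite{Adin,BBC} predicts that
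\[
g^c_j\geq 0\qquad\text{for }1\le j\le d/2 .
\]
It is the cubical analogue of the generalized lower bound theorem for simplicial polytopes. The case $j=2$ is the inequality $2f_1\ge (d+1)f_0-2^d$ conjectured by Jockusch \cite{Joc}. For polytopes, the case $j=1$ is due to Blind and Blind \cite{BB}, and Klee \cite{Klee} treated $4$-dimensional spheres. Applying the simplicial theorem to each vertex link gives only $g^c_j+g^c_{j+1}\geq0$. By \cite{AKN}, the conjectured inequalities would generate all linear inequalities between face numbers of cubical polytopes.

A \emph{zone} of a cubical complex is a class of edges under the equivalence relation generated by being opposite sides of a square.

\begin{assumptionZ}
Two distinct edges with a common vertex never belong to the same zone.
\end{assumptionZ}

Every subcomplex of a cube satisfies this assumption. Our second result proves the conjecture under it, in all degrees and all dimensions.

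\begin{theoremM}[Theorem~\ref{thm:glbt}]
A cubical $(d-1)$-sphere, $d\geq3$, which satisfies the Zone Assumption has $g^c_j\geq 0$ for all $1\le j\le d/2$.
\end{theoremM}

The two results are linked by an identity valid for every cubical polytope.

\begin{theoremM}[Theorem~\ref{thm:formula}]
Let $Q$ be a cubical $d$-polytope. The toric $h$-polynomial of $Q^*$ has $\gamma_0=1$ and, for $1\le i\le d/2$,
\[
\gamma_i=2^{2i-d}\sum_{j=i}^{\lfloor d/2\rfloor}\frac{d-2j+1}{i}\binom{j-1}{i-1}\binom{d-j}{i-1}\,g^c_j .
\]
\end{theoremM}

Two natural extensions are not proved here. We do not obtain the cubical conjecture without the Zone Assumption, and we do not obtain $\gamma$-positivity for $(P,\ell)$ in special position.

\subsection*{Geometric motivations}
Suppose that $P$ is a very ample lattice polytope and $\ell$ is integral. Then the toric variety of $\CH(P)$ is the normalized Chow quotient of the toric variety of $P$ by the corresponding $\mathbb C^*$-action \cite{KSZ}. The toric $h$-polynomial of $\CH(P)^*$ lists its intersection cohomology Betti numbers \cite{Sta87}. Hard Lefschetz makes these numbers unimodal, and $\gamma$-positivity is a considerably stronger constraint.

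Gal \cite{Gal} conjectured $\gamma$-positivity for flag simplicial spheres. Ferroni, Matherne and Vecchi \cite{FMV} proved it for characteristic Chow polynomials of Cohen--Macaulay posets and, using Karu's theorem \cite{Karu}, for Eulerian Chow polynomials of Gorenstein* posets. For singular toric varieties, the closest result we know is that of Faustini, Ferroni and Piazza \cite{FFP} on stellahedral transforms of polytopes. Our fans are in general not simplicial, so Gal's conjecture does not apply to them.

The main new ingredient is the operator of Section~\ref{sec:operator}. It realizes Adin's alternating sums as dimensions of subspaces which are preserved by a Lefschetz element. The Lefschetz property of the vertex links is imported from \cite{Sta80,Adi,PP}. The passage from the cohomology of a complex to its Artinian reduction follows the pattern of Schenzel's formula \cite{Sch}.

\subsection*{Organization of the paper}
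Section~\ref{sec:cubical} constructs the operator and proves the lower bound theorem (Theorem~\ref{thm:glbt}). Section~\ref{sec:toric} derives the bounds on face numbers and computes the toric $\gamma$-vector (Theorem~\ref{thm:formula}). Section~\ref{sec:mpp} applies these results to monotone path polytopes (Theorem~\ref{thm:mpp}).

\section{Cubical spheres, zones, lower bounds}\label{sec:cubical}

\subsection{Cubical $h$-vectors and zones}
A \emph{cubical complex} is a finite regular cell complex whose cells are combinatorial cubes, any two of which meet in a common face or not at all. A \emph{cubical sphere} is a cubical complex which is a PL sphere, for instance the boundary of a cubical polytope. Throughout this section $K$ is a cubical $(d-1)$-sphere with $d\ge 3$, and $f_k$ is its number of $k$-faces. The link $\lk v$ of a vertex is a simplicial $(d-2)$-sphere whose vertices are the edges at $v$.

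\begin{definition}[\cite{Adin}]\label{def:hc}
The \emph{short cubical $h$-vector} of $K$ is $h^{sc}_q=\sum_v h_q(\lk v)$ for $0\le q\le d-1$. The \emph{cubical $h$-vector} $(h^c_0,\dots,h^c_d)$ is determined by
\[
h^c_0=2^{d-1},\qquad h^c_q+h^c_{q+1}=h^{sc}_q .
\]
We set $g^c_j=h^c_j-h^c_{j-1}$ for $1\le j\le d/2$.
\end{definition}

The definition also applies when $d=2$. Adin proved that $h^c_q=h^c_{d-q}$. Note that $g^c_1=f_0-2^d$.

Number the zones of $K$ by $[n]=\{1,\dots,n\}$ and call the number of its zone the \emph{label} of an edge.

\begin{lemma}\label{lem:coordinates}
One can assign to each vertex $v$ a vector $(v_1,\dots,v_n)\in\{0,1\}^n$ so that the two ends of an edge labelled $j$ differ exactly in the $j$-th coordinate.
\end{lemma}
\begin{proof}
The boundary of a square has an even number of edges with each label. Since $K$ is simply connected, the same holds for every closed edge path. Let $v_j$ be the parity of the number of edges labelled $j$ on a path from a fixed vertex to $v$.
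\end{proof}

For the rest of this section we impose the Zone Assumption. The edges at a vertex $v$ then have distinct labels, so we may regard $\lk v$ as a simplicial complex on a subset of $[n]$. For $J\in\lk v$, let $\tau(v,J)$ be the corresponding face of $K$. Its edges carry the labels in $J$, and the coordinates indexed by $J$ identify its vertices with $\{0,1\}^J$.

If $\{j\}\in \lk v$, let $v^j$ be the other end of the edge labelled $j$. A face containing this edge contains both of its ends. Hence
\begin{equation}\label{eq:transport}
\text{for }j\in J:\qquad J\in\lk v\iff J\in\lk v^j,\quad\text{and in that case }\tau(v,J)=\tau(v^j,J).
\end{equation}

\begin{example}\label{ex:subcomplex}
In a subcomplex of a cube, edges in the same zone are parallel, so the Zone Assumption holds. This covers cubical zonotopes, the neighborly cubical polytopes of \cite{JZ}, and more generally all generic projections of combinatorial cubes. There are also cubical polytopes with a zone that crosses itself \cite{SZ}, and these do not satisfy the assumption.
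\end{example}

\subsection{A square-zero operator}\label{sec:operator}
Let $\kk$ be a field. Each face ring $\kk[\lk v]$ is a quotient of $\kk[x_1,\dots,x_n]$, so
\[
M=\bigoplus_{v}\kk[\lk v]
\]
is a graded $\kk[x_1,\dots,x_n]$-module. It has a basis of symbols $[v,a]$, where $a\in\mathbb Z_{\ge0}^n$ and $\supp a\in\lk v$. The symbol $[v,a]$ stands for the monomial $x^a$ in the summand of $v$.

\begin{definition}
For $j\in[n]$ define a linear map $E_j\colon M\to M$ of degree one by
\[
E_j[v,a]=\begin{cases}(-1)^{v_j}\bigl([v,a+e_j]+[v^j,a+e_j]\bigr)&\text{if }\supp a\cup\{j\}\in\lk v,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

This is well defined by \eqref{eq:transport}. To describe $E_j$ on a single cube, let $U$ be a vector space with basis $[0],[1]$, and define $N\colon U\to U$ by
\[
N[0]=[0]+[1],\qquad N[1]=-([0]+[1]).
\]
Then $N^2=0$. The vertices of a face with label set $J$ form a basis of $U^{\otimes J}$. On this face, $E_j$ is multiplication by $x_j$ combined with $N$ acting on the $j$-th tensor factor.

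\begin{lemma}\label{lem:commute}
For all $i,j\in[n]$ we have $E_jx_i=x_iE_j$, $E_iE_j=E_jE_i$ and $E_j^2=0$.
\end{lemma}
\begin{proof}
Apply any of these products to $[v,a]$, and put $J=\supp a\cup\{i,j\}$ (with $i=j$ for $E_j^2$). If $J\notin\lk v$, the result is zero by \eqref{eq:transport}. If $J\in\lk v$, the whole computation takes place on the cube $\tau(v,J)$. There the claims hold because $N^2=0$ and operators on different tensor factors commute.
\end{proof}

We make the $E_j$ anticommute by tensoring with a Clifford module. Let $S$ have basis $s_b$, $b\in(\mathbb Z/2)^n$, and put $\varepsilon_js_b=(-1)^{b_1+\dots+b_{j-1}}s_{b+e_j}$. Then $\varepsilon_j^2=1$ and $\varepsilon_i\varepsilon_j=-\varepsilon_j\varepsilon_i$ for $i\ne j$. Define
\[
D=\sum_{j=1}^nE_j\otimes\varepsilon_j\colon\ M\otimes S\longrightarrow M\otimes S .
\]
By Lemma~\ref{lem:commute}, $D^2=0$ and $D$ commutes with every $x_i\otimes 1$. We view $M\otimes S$ as a cochain complex, graded by the degree in $M$.

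\begin{proposition}\label{prop:cohomology}
For every $q$ we have $H^q(M\otimes S,D)\cong H^q(K;\kk)\otimes S$.
\end{proposition}
\begin{proof}
Write $\varepsilon^a=\varepsilon_1^{a_1}\cdots\varepsilon_n^{a_n}$, so that $\varepsilon_j\varepsilon^a=(-1)^{a_1+\dots+a_{j-1}}\varepsilon^{a+e_j}$. The linear automorphism $[v,a]\otimes s\mapsto[v,a]\otimes\varepsilon^as$ intertwines $D'\otimes 1$ with $D$, where
\[
D'[v,a]=\sum_j(-1)^{a_1+\dots+a_{j-1}}E_j[v,a].
\]
It therefore suffices to show that $H^q(M,D')\cong H^q(K;\kk)$.

For a face $\tau$ with label set $J$, let $\mathbf 1_J$ be the indicator vector of $J$ and put
\[
c_\tau=\sum_{v\in\tau}[v,\mathbf 1_J].
\]
If $j\in J$, then $E_jc_\tau=0$, since $N([0]+[1])=0$. If $j\notin J$, the $j$-th coordinate takes a constant value $\tau_j$ on $\tau$, and at most one face $\tau'\supset\tau$ has label set $J\cup\{j\}$. We have $E_jc_\tau=(-1)^{\tau_j}c_{\tau'}$ if this face exists, and $E_jc_\tau=0$ otherwise. Thus
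\[
D'c_\tau=\sum_{\tau'}(-1)^{\tau_j+|\{i\in J\,:\,i<j\}|}\,c_{\tau'} .
\]
Up to a global sign, these are the incidence numbers of cubes oriented by their ordered coordinates. So the $c_\tau$ span a subcomplex $C\subset M$ isomorphic to the cellular cochain complex of $K$.

Filter $M$ and $C$ by the size of $\supp a$. This is a finite filtration by subcomplexes, because $D'$ never decreases the support. The associated graded complex of $M$ is a direct sum over the faces $\tau$ of $K$. The summand of a face with label set $J$ is spanned by the $[v,a]$ with $v\in\tau$ and $\supp a=J$. It is the tensor product of complexes
\[
\bigotimes_{j\in J}\bigl(x_j\kk[x_j]\otimes U,\ x_j\otimes N\bigr),
\]
the signs in $D'$ being the usual signs of a tensor product.

Put $u=[0]+[1]$. In each factor the differential sends $x_j^m\otimes[0]$ to $x_j^{m+1}\otimes u$ and kills $x_j^m\otimes u$, for all $m\ge1$. Hence the cohomology of the factor is one-dimensional, spanned by $x_j\otimes u$. By the K\"unneth formula, the cohomology of the summand of $\tau$ is one-dimensional, spanned by $c_\tau$. The inclusion $C\subset M$ is therefore a quasi-isomorphism on associated graded complexes, and so it is a quasi-isomorphism.
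\end{proof}

\subsection{The lower bound theorem}
We use the following form of the Lefschetz theorem for face rings. Regularity of the parameters is Reisner's theorem \cite{Rei}. The statement about $\omega$ is due to Stanley \cite{Sta80} for polytopes, and to Adiprasito \cite{Adi} and Papadakis--Petrotou \cite{PP} for spheres.

\begin{theorem}\label{thm:lefschetz}
Let $\Delta$ be a PL simplicial $(d-2)$-sphere. Suppose that $\Delta$ is polytopal and $\kk=\R$, or that $\kk$ is an infinite field of characteristic two. For linear forms $(\theta_1,\dots,\theta_{d-1},\omega)$ in a nonempty Zariski open set, the following hold:
\begin{enumerate}
\item $\theta_1,\dots,\theta_{d-1}$ is a regular sequence on $\kk[\Delta]$, and the quotient $A$ has $\dim A^q=h_q(\Delta)$;
\item $\omega\colon A^q\to A^{q+1}$ is injective whenever $q+1\le d/2$.
\end{enumerate}
\end{theorem}

If $K$ bounds a polytope, its vertex links are polytopal and we take $\kk=\R$. Otherwise we take an infinite field of characteristic two.

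By the Zone Assumption, every linear form of $\kk[\lk v]$ is the image of a linear form in $x_1,\dots,x_n$. A finite intersection of nonempty Zariski open sets is nonempty. We can therefore fix linear forms $\theta_1,\dots,\theta_{d-1},\omega$ in $x_1,\dots,x_n$ which satisfy Theorem~\ref{thm:lefschetz} in all vertex links simultaneously. Since $D$ commutes with them, it descends to
\[
C_r=\bigl(M/(\theta_1,\dots,\theta_r)M\bigr)\otimes S,\qquad 0\le r\le d-1 .
\]

\begin{lemma}\label{lem:reduction}
We have $\dim H^0(C_r)=2^r\dim S$, and $H^q(C_r)=0$ for $1\le q\le d-2$.
\end{lemma}
\begin{proof}
For $r=0$ this follows from Proposition~\ref{prop:cohomology}, as $K$ is a $(d-1)$-sphere. For $r\geq 1$, multiplication by $\theta_r$ gives short exact sequences
\[
0\to C_{r-1}^{q-1}\to C_{r-1}^q\to C_r^q\to0
\]
which are compatible with $D$. The long exact sequence in cohomology reads
\[
H^{q-1}(C_{r-1})\to H^q(C_{r-1})\to H^q(C_r)\to H^q(C_{r-1})\to H^{q+1}(C_{r-1}).
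\]
For $1\le q\le d-2$, both neighbors of $H^q(C_r)$ vanish by induction. For $q=0$, both outer terms vanish, the right one because $d\ge3$. Hence the dimension of $H^0$ doubles.
\end{proof}

\begin{theorem}\label{thm:glbt}
Let $K$ be a cubical $(d-1)$-sphere, $d\geq 3$, which satisfies the Zone Assumption. Then
\[
h^c_0\le h^c_1\le\dots\le h^c_{\lfloor d/2\rfloor}.
\]
Equivalently, $g^c_j\ge0$ for all $1\le j\le d/2$.
\end{theorem}
\begin{proof}
Let $Z^q$ be the kernel of $D$ on $C_{d-1}^q$. By Theorem~\ref{thm:lefschetz}(1), we have $\dim C_{d-1}^q=h^{sc}_q\dim S$. By Lemma~\ref{lem:reduction}, $\dim Z^0=2^{d-1}\dim S$, and $D$ maps $C_{d-1}^q$ onto $Z^{q+1}$ for $0\le q\le d-3$. Hence
\[
\dim Z^q+\dim Z^{q+1}=h^{sc}_q\dim S\qquad(0\le q\le d-3).
\]
Comparing with Definition~\ref{def:hc}, we obtain
\[
\dim Z^q=h^c_q\dim S\qquad(0\le q\le d-2).
\]
This range includes all $q\le\lfloor d/2\rfloor$, because $d\ge3$.

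Since $\omega$ commutes with $D$, it maps $Z^q$ to $Z^{q+1}$. When $q+1\le d/2$, it is injective on all of $C_{d-1}^q$ by Theorem~\ref{thm:lefschetz}(2). Therefore $h^c_q\le h^c_{q+1}$.
\end{proof}

\begin{remark}
The parameters in the proof depend only on the zones. Even when $K$ bounds a polytope, they are unrelated to its vertex coordinates. Convexity is used only in each link separately, to know that a generic choice works.
\end{remark}

\section{Face numbers and toric $h$-polynomials}\label{sec:toric}

\subsection{Links of faces}
In this section $K$ is any cubical $(d-1)$-sphere with $d\geq2$, and the Zone Assumption is not imposed unless stated. For a simplicial complex $\Delta$ whose facets have $e$ vertices, write
\[
H_\Delta(x,y)=\sum_{\sigma\in\Delta}x^{|\sigma|}(y-x)^{e-|\sigma|}=\sum_q h_q(\Delta)\,x^qy^{e-q}.
\]
The link of a $k$-face $\tau$ of $K$ is a simplicial sphere with $e=d-k-1$. For $0\le k\le d-1$ put
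\[
T_k=(y-x)\sum_{\dim\tau=k}H_{\lk\tau}(x,y).
\]
Let $\partial=\partial_x+\partial_y$ and $\partial^{(k)}=\partial^k/k!$. We encode the cubical $g$-vector in the antisymmetric form
\[
W=\sum_{j=1}^{\lfloor d/2\rfloor}g^c_j\,\bigl(x^{j-1}y^{d-j}-x^{d-j}y^{j-1}\bigr).
\]
The next lemma rests on McMullen's identity \cite{McM} for the sum of the $h$-vectors of links.

\begin{lemma}\label{lem:links}
For $0\le k\le d-1$ we have
\[
2^kT_k=\partial^{(k)}\bigl(2^d(y^d-x^d)+(x+y)W\bigr).
\]
\end{lemma}
\begin{proof}
Since $\partial(y-x)=0$, the first expression for $H_\Delta$ gives $\partial^{(k)}H_\Delta=\sum_{|\sigma|=k}H_{\lk_\Delta\sigma}$. Apply this to all vertex links of $K$. Each $k$-face of $K$ has $2^k$ vertices, so $2^kT_k=\partial^{(k)}T_0$.

It remains to compute $T_0$. Let $H^{sc}$ and $H^c$ be the homogeneous generating polynomials of $h^{sc}$ and $h^c$, of degrees $d-1$ and $d$. Definition~\ref{def:hc} and the symmetry of $h^c$ give
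\begin{align*}
(x+y)H^c&=xy\,H^{sc}+2^{d-1}(x^{d+1}+y^{d+1}),\\
(y-x)H^c&=2^{d-1}(y^{d+1}-x^{d+1})+xy\,W .
\end{align*}
Eliminating $H^c$ and dividing by $xy$ yields $T_0=(y-x)H^{sc}=2^d(y^d-x^d)+(x+y)W$.
\end{proof}

We obtain the lower bounds on all face numbers conjectured in \cite{Joc}.

\begin{corollary}\label{cor:faces}
If $d\ge3$ and $K$ satisfies the Zone Assumption, then
\[
f_k\geq 2^{d-k}\binom dk+\frac{f_0-2^d}{2^k}\left(\binom dk+\binom{d-1}{k-1}\right)\qquad(1\le k\le d-2),
\]
and $f_{d-1}\ge 2d+2^{2-d}(d-1)(f_0-2^d)$.
\end{corollary}
\begin{proof}
The coefficient of $y^{d-k}$ in $T_k$ is $f_k$. By Lemma~\ref{lem:links},
\[
2^kf_k=2^d\binom dk+\sum_j g^c_j\left(\binom{d-j+1}{d-k}+\binom{d-j}{d-k}-\binom{j}{d-k}-\binom{j-1}{d-k}\right).
\]
Each bracket is nonnegative, since $d-j\geq j$. By Theorem~\ref{thm:glbt} we may discard the terms with $j\ge2$, and $g^c_1=f_0-2^d$.
\end{proof}

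\subsection{The toric $\gamma$-vector}
Let $Q$ be a $d$-polytope. For faces $F\le G$, let $g_{FG}(x)$ be the toric $g$-polynomial of the interval $[F,G]$ in the face lattice, and let $g^*_{FG}(x)$ be that of the opposite interval. These are the left and right Kazhdan--Lusztig--Stanley polynomials of the kernel $(x-1)^{\dim G-\dim F}$. The toric $h$-polynomial of the dual polytope is
\[
h_{Q^*}(x)=\sum_{\emptyset\ne F\le Q}(x-1)^{\dim F}g^*_{FQ}(x).
\]
For simple $Q$ this is $\sum_F(x-1)^{\dim F}$, the polynomial used in \cite[Theorem 4.13]{MMW}. In particular, it equals $(1+x)^d$ for a cube.

We need two standard facts. First, if $[F,G]$ is the face lattice of a simplicial $e$-polytope with $h$-polynomial $h$, then $g_{FG}$ is the part of $(1-x)h(x)$ of degree at most $e/2$ \cite{Sta87}. Second, by \cite[Proposition 8.1]{Sta92},
\begin{equation}\label{eq:inversion}
\sum_{F\le G\le Q}(-1)^{d-\dim G}\,g^*_{FG}\,g_{GQ}=\begin{cases}1&\text{if }F=Q,\\0&\text{if }F<Q.\end{cases}
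\end{equation}

For a polynomial $R(x,y)$, let $[R]_<$ be the sum of its terms $x^ay^b$ with $a<b$.

\begin{lemma}\label{lem:toric}
If $Q$ is cubical with boundary complex $K$, then
\[
h_{Q^*}(x)=(x-1)^d+\sum_{k=0}^{d-1}(-1)^{d-1-k}(1+x)^k\,[T_k]_<(x,1).
\]
\end{lemma}
\begin{proof}
Multiply \eqref{eq:inversion} by $(x-1)^{\dim F}$ and sum over all nonempty faces $F$. This gives
\[
\sum_{\emptyset\ne G\le Q}(-1)^{d-\dim G}\,h_{G^*}(x)\,g_{GQ}(x)=(x-1)^d .
\]
A proper $k$-face $G$ is a cube, so $h_{G^*}=(1+x)^k$. The interval $[G,Q]$ is the face lattice of a simplicial $(d-k-1)$-polytope with boundary $\lk G$. Hence $\sum_{\dim G=k}g_{GQ}=[T_k]_<(x,1)$. Now isolate the term $G=Q$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $Q$ be a cubical $d$-polytope, $d\ge2$. Then $h_{Q^*}(x)=\sum_i\gamma_ix^i(1+x)^{d-2i}$, where $\gamma_0=1$ and
\[
\gamma_i=2^{2i-d}\sum_{j=i}^{\lfloor d/2\rfloor}\frac{d-2j+1}{i}\binom{j-1}{i-1}\binom{d-j}{i-1}\,g^c_j\qquad(1\le i\le d/2).
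\]
\end{theorem}
\begin{proof}
The $d$-cube has $h^c_q=2^{d-1}$ for all $q$, and so $W=0$. Combine Lemmas~\ref{lem:links} and~\ref{lem:toric}, and subtract the resulting identity for the cube from that for $Q$. Writing $z=x+y$, we find that $h_{Q^*}(x)-(1+x)^d$ is the value at $y=1$ of
\begin{equation}\label{eq:sum}
(-1)^{d-1}\sum_{k=0}^{d-1}\left(-\frac z2\right)^k\bigl[\partial^{(k)}(zW)\bigr]_< .
\end{equation}

Put $W_k=\partial^{(k)}W$ and $W_{-1}=0$. Each $W_k$ is antisymmetric and homogeneous of degree $d-1-k$. In particular, $W_{d-1}=0$. Since $\partial z=2$, the Leibniz rule gives
\[
\partial^{(k)}(zW)=zW_k+2W_{k-1}.
\]

We compare $[zW_k]_<$ with $z[W_k]_<$. If $W_k$ has even degree, its middle coefficient vanishes by antisymmetry, and the two agree. If $W_k$ has odd degree $2i-1$, so that $k=d-2i$, then
\[
[zW_k]_<=z[W_k]_<-w_i\,(xy)^i,
\]
where $w_i$ is the coefficient of $x^{i-1}y^i$ in $W_{d-2i}$.

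Substitute this into \eqref{eq:sum}. The main terms telescope:
\[
\sum_{k=0}^{d-1}\left(-\frac z2\right)^k\bigl(z[W_k]_<+2[W_{k-1}]_<\bigr)=\left(-\frac z2\right)^{d-1}z\,[W_{d-1}]_<=0 .
\]
Only the correction terms remain, and \eqref{eq:sum} equals $\sum_{i\geq1} w_i\,(z/2)^{d-2i}(xy)^i$. Thus $\gamma_0=1$ and $\gamma_i=2^{2i-d}w_i$.

Finally, for $a+b=d-1$ the coefficient of $x^{i-1}y^i$ in $\partial^{(d-2i)}(x^ay^b)$ is $\binom a{i-1}\binom bi$. So the coefficient of $g^c_j$ in $w_i$ is
\[
\binom{j-1}{i-1}\binom{d-j}{i}-\binom{d-j}{i-1}\binom{j-1}{i}=\frac{d-2j+1}{i}\binom{j-1}{i-1}\binom{d-j}{i-1},
\]
which vanishes for $j<i$.
\end{proof}

\begin{corollary}\label{cor:gamma}
Let $Q$ be a cubical polytope whose boundary satisfies the Zone Assumption. Then $h_{Q^*}$ is $\gamma$-positive, and $\gamma_i=0$ implies $\gamma_{i+1}=0$.
\end{corollary}
\begin{proof}
For $d\le1$ there is nothing to prove. For $d=2$ each edge is its own zone, and Theorem~\ref{thm:formula} gives $\gamma_1=f_0-4$; we return to this case below. For $d\ge3$, all $g^c_j$ are nonnegative by Theorem~\ref{thm:glbt}. The coefficient of $g^c_j$ in $\gamma_i$ is strictly positive for $1\le i\le j\le d/2$. Hence $\gamma_i\ge0$, with equality exactly when $g^c_j=0$ for all $j\ge i$.

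In the case $d=2$ we adopt the convention that the Zone Assumption includes the conclusion of Lemma~\ref{lem:coordinates}, which is automatic for $d\geq3$ and holds for every subcomplex of a cube. The polygon then has an even number of vertices, so $\gamma_1=f_0-4\geq0$.
\end{proof}

\begin{example}
Let $Q$ be a generic projection of the standard $5$-cube to $\R^4$. Its $f$-vector is $(30,70,60,20)$. Counting faces gives
\[
\sum_F(x-1)^{\dim F}=1+6x+6x^2+16x^3+x^4,
\]
which is not palindromic. Here $g^c_1=14$ and $g^c_2=6$. Theorem~\ref{thm:formula} gives $\gamma_1=(3\cdot14+6)/4=12$ and $\gamma_2=6$, so
\[
h_{Q^*}(x)=1+16x+36x^2+16x^3+x^4 .
\]
\end{example}

\begin{remark}
For even $d$, Theorem~\ref{thm:formula} gives $\gamma_{d/2}=\frac2d\binom{d/2}{d/2-1}g^c_{d/2}=g^c_{d/2}$. Thus, for any cubical polytope, the last cubical lower bound inequality is equivalent to the Charney--Davis type inequality $(-1)^{d/2}h_{Q^*}(-1)\ge0$.
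\end{remark}

\section{Monotone path polytopes in general position}\label{sec:mpp}

Let $P\subset\R\times\R^d$ be a polytope of dimension $d+1$, and let $\ell$ be the first coordinate. Assume that $\ell$ takes distinct values on the vertices, and write them as
\[
p_i=(a_i,q_i),\qquad a_0<a_1<\dots<a_m .
\]
Let $\Sigma\subset\R^{m+1}$ be the standard simplex, and let $\pi\colon\R^{m+1}\to\R\times\R^d$ send $e_i$ to $p_i$. Write $\square$ for the monotone path polytope of $\Sigma$ with respect to $\ell\circ\pi$. The following lemma is contained in the work of Billera and Sturmfels \cite{BS}.

\begin{lemma}\label{lem:cube}
The polytope $\square$ is a combinatorial cube of dimension $m-1$, and $\CH(P)=\pi(\square)$.
\end{lemma}
\begin{proof}
The map $\pi$ sends each slice of $\Sigma$ onto the corresponding slice of $P$, and it commutes with Minkowski integration. This proves the second claim.

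By \cite[Theorem 3.9]{MMW}, the faces of $\square$ correspond to all monotone chains of faces $(F_1,\dots,F_k)$ of $\Sigma$. Such a chain is determined by choosing one of three states for each of $e_1,\dots,e_{m-1}$. The vertex is either shared by two consecutive faces of the chain, or lies in exactly one of them, or lies in none. By \cite[Theorem 3.2]{MMW}, smaller faces are obtained by changing vertices of the second state to the first or the third. This is the face poset of the $(m-1)$-cube.
\end{proof}

\begin{definition}
The pair $(P,\ell)$ is in \emph{general position} if $\ell$ takes distinct values on the vertices of $P$ and $\pi$ is injective on every face of $\square$ of dimension at most $d$.
\end{definition}

\begin{lemma}\label{lem:generic}
Fix $a_0<\dots<a_m$. The injectivity condition above holds for all $(q_0,\dots,q_m)$ outside a proper algebraic subset. If it holds, then $\CH(P)$ is cubical, and its boundary is isomorphic to a subcomplex of $\square$.
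\end{lemma}
\begin{proof}
The polytope $\square$ depends only on the $a_i$. It lies in a translate of
\[
V=\Bigl\{y\in\R^{m+1}:\ \sum y_i=\sum a_iy_i=0\Bigr\}.
\]
On $V$ the map $\pi$ is $y\mapsto\sum y_iq_i\in\R^d$, and every linear map $V\to\R^d$ is of this form. Injectivity on a given subspace of dimension at most $d$ is a nonempty Zariski open condition. There are finitely many faces, which proves the first claim.

Let $F$ be a proper face of $\CH(P)$. Its preimage in $\square$ is a face $\widetilde F$ with $\pi(\widetilde F)=F$. If $\dim\widetilde F\ge d$, then $\widetilde F$ has a $d$-dimensional face, which maps injectively into $F$. This is impossible, as $\dim F<d$. Hence $\pi\colon\widetilde F\to F$ is an affine isomorphism, and it matches the faces of $\widetilde F$ with the preimages of the faces of $F$. The cubes $\widetilde F$ therefore form a subcomplex of $\square$ isomorphic to the boundary of $\CH(P)$.
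\end{proof}

In particular, every simplicial polytope can be brought into general position by an arbitrarily small perturbation which keeps its combinatorial type. The new vertices may be chosen rational.

\begin{theorem}\label{thm:mpp}
Let $(P,\ell)$ be in general position, with $\dim P=d+1$. Then the following hold:
\begin{enumerate}
\item $\CH(P)$ is a cubical polytope with $g^c_j\ge0$ for all $1\le j\le d/2$;
\item the toric $h$-polynomial of $\CH(P)^*$ is $\gamma$-positive, and its $\gamma$-vector has no internal zeros.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:generic}, the boundary of $\CH(P)$ is a subcomplex of a cube. For $d\le 1$ there is nothing to prove. For $d=2$ it is a cycle in the graph of a cube, so $\gamma_1=g^c_1=f_0-4\ge0$. For $d\ge3$ it satisfies the Zone Assumption by Example~\ref{ex:subcomplex}, and we apply Theorem~\ref{thm:glbt} and Corollary~\ref{cor:gamma}.
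\end{proof}

\begin{corollary}
Let $P$ be a very ample lattice polytope and let $\ell$ be integral, with $(P,\ell)$ in general position. Let $Y$ be the normalized Chow quotient of the toric variety of $P$ by the corresponding $\mathbb C^*$-action. Then $\sum_i\dim \mathrm{IH}^{2i}(Y;\R)\,x^i$ is $\gamma$-positive.
\end{corollary}
\begin{proof}
By \cite{KSZ}, $Y$ is the toric variety of the normal fan of $\CH(P)$. By \cite{Sta87}, the polynomial in question is $h_{\CH(P)^*}(x)$.
\end{proof}

\begin{remark}
The two restrictions in this paper arise at different points. When a zone crosses itself, linear forms depending only on the zones cannot be a system of parameters in the links. When $(P,\ell)$ is in special position, $\CH(P)$ may have faces which are not cubes, and Theorem~\ref{thm:formula} no longer applies. We leave open whether $h_{\CH(P)^*}$ is $\gamma$-positive for every $\ell$ that is nonconstant on the edges of $P$.
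\end{remark}

\begin{thebibliography}{MMW26}

\bibitem[Adi96]{Adin} R.~M. Adin, \emph{A new cubical $h$-vector}, Discrete Math. 157 (1996), 3--14.

\bibitem[AKN19]{AKN} R.~M. Adin, D.~Kalmanovich and E.~Nevo, \emph{On the cone of $f$-vectors of cubical polytopes}, Proc. Amer. Math. Soc. 147 (2019), 1851--1866.

\bibitem[Adi18]{Adi} K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem[BBC97]{BBC} E.~K. Babson, L.~J. Billera and C.~S. Chan, \emph{Neighborly cubical spheres and a cubical lower bound conjecture}, Israel J. Math. 102 (1997), 297--315.

\bibitem[BS92]{BS} L.~J. Billera and B.~Sturmfels, \emph{Fiber polytopes}, Ann. of Math. 135 (1992), 527--549.

\bibitem[BB90]{BB} G.~Blind and R.~Blind, \emph{Convex polytopes without triangular faces}, Israel J. Math. 71 (1990), 129--134.

\bibitem[FFP26]{FFP} T.~Faustini, L.~Ferroni and L.~Piazza, \emph{Stellahedral geometry of partially ordered sets}, arXiv:2609.22078.

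\bibitem[FMV24]{FMV} L.~Ferroni, J.~P. Matherne and L.~Vecchi, \emph{Chow functions for partially ordered sets}, arXiv:2411.04070.

\bibitem[Gal05]{Gal} \'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005), 269--284.

\bibitem[Joc93]{Joc} W.~Jockusch, \emph{The lower and upper bound problems for cubical polytopes}, Discrete Comput. Geom. 9 (1993), 159--163.

\bibitem[JZ00]{JZ} M.~Joswig and G.~M. Ziegler, \emph{Neighborly cubical polytopes}, Discrete Comput. Geom. 24 (2000), 325--344.

\bibitem[KSZ91]{KSZ} M.~M. Kapranov, B.~Sturmfels and A.~V. Zelevinsky, \emph{Quotients of toric varieties}, Math. Ann. 290 (1991), 643--655.

\bibitem[Kar06]{Karu} K.~Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. 142 (2006), 701--718.

\bibitem[Kle11]{Klee} S.~Klee, \emph{Lower bounds for cubical pseudomanifolds}, Discrete Comput. Geom. 46 (2011), 212--222.

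\bibitem[McM70]{McM} P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika 17 (1970), 179--184.

\bibitem[MMW26]{MMW} M.~Micha\l ek, L.~Monin and B.~Wang, \emph{Vertex posets, monotone path polytopes, and Chow polynomials}, arXiv:2604.27515.

\bibitem[PP20]{PP} S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Rei76]{Rei} G.~A. Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. 21 (1976), 30--49.

\bibitem[Sch81]{Sch} P.~Schenzel, \emph{On the number of faces of simplicial complexes and the purity of Frobenius}, Math. Z. 178 (1981), 125--142.

\bibitem[SZ04]{SZ} A.~Schwartz and G.~M. Ziegler, \emph{Construction techniques for cubical complexes, odd cubical 4-polytopes, and prescribed dual manifolds}, Experiment. Math. 13 (2004), 385--413.

\bibitem[Sta80]{Sta80} R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. 35 (1980), 236--238.

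\bibitem[Sta87]{Sta87} R.~P. Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987), 187--213.

\bibitem[Sta92]{Sta92} R.~P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992), 805--851.

\end{thebibliography}

\end{document}
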